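\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}

\newcommand{\Hy}{\mathcal{H}}
\newcommand{\ringO}{\mathcal{O}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Homol}{\operatorname{H}}
\newcommand{\Afour}{\mathcal{A}_4}
\newcommand{\Sthree}{\mathcal{S}_3}
\newcommand{\Dtwo}{\mathcal{D}_2}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[The homological torsion of the Bianchi groups]{A short proof that the torsion subcomplex determines \\ the homological torsion of a Bianchi group}
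\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rahm, the $\ell$--primary part of the integral homology of a Bianchi group depends, in degrees greater than $2$, only on the homeomorphism type of a graph, the $\ell$--torsion subcomplex. We prove this by comparing the group with a space built from the graph alone. The proof calculates no homology of a stabiliser and no differential, and it meets no extension problem. The Gaussian and Eisenstein integers need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

For a square-free integer $m>0$, let $\ringO_{-m}$ be the ring of integers of $\Q(\sqrt{-m})$. The \emph{Bianchi group} $\Gamma=\PSL(\ringO_{-m})$ is discrete in $\PSL(\C)$, so it acts properly on hyperbolic three-space~$\Hy$; see \cite{EGM} for background. Its homology was computed for the Euclidean rings by Schwermer and Vogtmann~\cite{SV}. Rahm discovered that above the virtual cohomological dimension, which is $2$, this homology is governed by the following geometric object.

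Let $\ell$ be a prime. Give $\Hy$ a $\Gamma$--invariant cell structure in which each cell is fixed pointwise by its stabiliser, such as the refined cell complex of~\cite{Rahm}. The \emph{$\ell$--torsion subcomplex} $\Sigma$ consists of the orbits of those cells whose stabiliser has an element of order~$\ell$. As a space, it does not depend on the cell structure:
$$\Sigma=\Gamma\backslash Y,\qquad Y:=\{x\in\Hy \mid x \text{ is fixed by an element of order $\ell$ of } \Gamma\}.$$
No cusps are added, so $\Sigma$ is not compact when $(m,\ell)$ is $(1,2)$ or $(3,3)$. Our purpose is to give a short proof of the main theorem of~\cite{Rahm}, which was announced in~\cite{RahmNote}.

\begin{theorem}[Rahm]\label{main}
Let $\Gamma$ and $\Gamma'$ be Bianchi groups with homeomorphic $\ell$--torsion subcomplexes. Then for all $q>2$, the $\ell$--primary parts of $\Homol_q(\Gamma;\Z)$ and $\Homol_q(\Gamma';\Z)$ are isomorphic.
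\end{theorem}

The proof in \cite{Rahm} works with the equivariant spectral sequence of Fl\"oge's retract. It takes as input the homology of the finite subgroups and the maps induced by their inclusions, follows the ranks of the differentials while edges of $\Sigma$ are fused, and solves the extension problem with a second spectral sequence. The later treatment \cite{RahmAccessing}, surveyed in~\cite{RahmSurvey}, starts from Brown's theorem on Farrell cohomology and gives closed formulae for the mod~$\ell$ homology when $m\neq1,3$. It too reduces the subcomplex and then evaluates the cohomology of what remains.

We need neither the reduction nor the evaluation, because we make the comparison before passing to homology. After dividing out a normal subgroup of order prime to~$\ell$, a vertex stabiliser \emph{together with the maps from the adjacent edge stabilisers} depends, up to conjugation, only on the valence of the vertex in~$\Sigma$. So we can glue classifying spaces of finite groups into a space $B(\Sigma)$ by a rule which refers only to the graph (definition~\ref{model}), and the five lemma gives the following.

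\begin{theorem}\label{comparison}
Let $\Gamma\subset\PSL(\C)$ be a discrete, non-cocompact group whose elements of finite order have order at most $3$, and let $\Sigma$ be its $\ell$--torsion subcomplex. Let $\Lambda$ be the local ring $\Z_{(\ell)}$ or the field $\F_\ell$, with the trivial action. Then
$$\Homol_q(\Gamma;\Lambda)\cong\Homol_q(B(\Sigma);\Lambda)\qquad\text{for all } q>2.$$
\end{theorem}

\subsection{Organisation of the paper}
Section~\ref{action} recalls the classical facts on the action. Section~\ref{rigidity} puts the vertex stabilisers into normal form, and section~\ref{equivariant} passes from $\Hy$ to~$Y$. Both theorems are proved in section~\ref{proofs}. Section~\ref{computations}, which the proofs do not use, recovers the known dimension formulae from $B(\Sigma)$.

\subsection*{Acknowledgements}
Several ingredients are borrowed. The valences in lemma~\ref{local} are those tabulated in~\cite{Rahm}; we get them from the classical count of the poles of a rotation group. Normal subgroups without mod~$\ell$ cohomology are divided out in Condition~B$'$ of~\cite{RahmAccessing}, as a criterion for merging cells. Lemma~\ref{restriction} is Brown's restriction to the singular set \cite[X.7]{Brown}, with an explicit range of degrees. Berkove and Rahm \cite{BerkoveRahm} regard the components of the $2$--torsion subcomplex as graphs of groups, which they list for the Bianchi groups using arithmetic theorems of Kr\"amer. Graphs of spaces are as in Scott and Wall~\cite{ScottWall}, and the generators $r(\eps)$ below are the meridians familiar from Wirtinger presentations. The contribution of this note is to combine these ideas into one comparison map, which replaces the homological calculations.

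\section{The action on hyperbolic space}\label{action}

From now on, $\Gamma$ and $\Lambda$ are as in theorem~\ref{comparison}. Every Bianchi group satisfies these hypotheses. It is not cocompact, as it contains the parabolic element $z\mapsto z+1$. A non-trivial element of finite order lifts to a matrix with real trace of absolute value less than~$2$. This trace lies in $\ringO_{-m}$, so it is $0$ or $\pm1$, and the order is $2$ or~$3$.

The action preserves the orientation of $\Hy$, and the stabiliser $\Gamma_x$ of a point is a finite subgroup of $\mathrm{SO}(3)$. Each of its non-trivial elements is a rotation, whose fixed set is a geodesic line, its \emph{axis}. The finite subgroups of $\mathrm{SO}(3)$ are cyclic, dihedral, tetrahedral, octahedral or icosahedral. By the bound on the orders, $\Gamma_x$ is therefore trivial, $\Z/2$, $\Z/3$, the Klein four-group $\Dtwo$, the rotation group $\Sthree$ of an equilateral triangle in space, or the rotation group $\Afour$ of a regular tetrahedron. In particular, $Y$ is empty for $\ell>3$.

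The quotient $\Gamma\backslash\Hy$ is locally the cone over $\Gamma_x\backslash S^2\cong S^2$. Hence it is a connected, non-compact $3$--manifold.

As for any smooth proper action of a discrete group \cite{Illman}, there is an invariant triangulation of $\Hy$ in which each simplex is fixed pointwise by its stabiliser. Every axis is then a subcomplex, so $Y$ and $\Sigma$ are locally finite graphs. We allow each edge of $\Sigma$ to be subdivided at finitely many further points, and $Y$ accordingly. All that follows holds for any such graph structure. The reverse of an oriented edge $e$ is written $\bar e$. The \emph{valence} of a vertex is the number of oriented edges leaving it.

An oriented edge $\eps$ of $Y$ is a segment of an axis. Its stabiliser $\Gamma_\eps$ is a finite group of rotations about this axis, hence cyclic, and hence of order $\ell$. It has a preferred generator $r(\eps)$, the right-handed rotation through $2\pi/\ell$ about~$\eps$. Since $\Gamma$ preserves orientation,
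\begin{equation}\label{meridian}
r(\bar\eps)=r(\eps)^{-1}\qquad\text{and}\qquad r(\gamma\eps)=\gamma\,r(\eps)\,\gamma^{-1}\quad\text{for all }\gamma\in\Gamma.
\end{equation}

\section{Rigidity of the vertex stabilisers}\label{rigidity}

Write $\Z/\ell$ multiplicatively, with generator $t$. For $\ell\in\{2,3\}$, fix groups $G_n$ with $n$ marked elements of order $\ell$ as follows.
\begin{equation}\label{table}
\begin{array}{l|l|l}
n & G_n & g_1,\dots,g_n\\ \hline
1 & \Afour \text{ for } \ell=2,\quad \Sthree \text{ for } \ell=3 & \text{one element of order } \ell\\
2 & \Z/\ell & t,\ t^{-1}\\
3 \ (\text{only for } \ell=2) & \Dtwo & \text{the three involutions}
\end{array}
\end{equation}

\begin{lemma}\label{local}
Let $x$ be a vertex of $Y$, and let $e_1,\dots,e_n$ be the oriented edges leaving its image in $\Sigma$, in any order. Then $n$ occurs in table~\eqref{table}, and there is a homomorphism $\varphi\colon\Gamma_x\to G_n$ such that
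\begin{enumerate}
\item[(i)] $\varphi(r(\eps))$ is conjugate to $g_i$ for every lift $\eps$ of $e_i$ leaving $x$;
\item[(ii)] $\varphi$ induces an isomorphism on $\Homol_*(-;\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $e_i$ correspond to the $\Gamma_x$--orbits of \emph{poles}, by which we mean the directions at $x$ fixed by an element of order $\ell$ of~$\Gamma_x$. By~\eqref{meridian}, it is enough to check (i) for one lift $\eps_i$ of each~$e_i$. As $\ell$ divides the order of $\Gamma_x$, there are three cases.
\begin{itemize}
\item \emph{$(\Gamma_x,\ell)$ is $(\Afour,2)$ or $(\Sthree,3)$.} The poles point to the six edge midpoints of the tetrahedron, respectively along the two normals of the triangle. They form one orbit, so $n=1$. All elements of order $\ell$ in $G_1$ are conjugate, so any isomorphism $\varphi$ will do.

\item \emph{$(\Gamma_x,\ell)$ is $(\Z/\ell,\ell)$, $(\Sthree,2)$ or $(\Afour,3)$.} There are two orbits of poles: respectively the two directions of the axis, the corners and the side midpoints of the triangle, and the corners and the face centres of the tetrahedron. So $n=2$. Opposite poles lie in different orbits, so we can take $\eps_2$ opposite to $\eps_1$, and then $r(\eps_2)=r(\eps_1)^{-1}$. The group $\Gamma_x$ has a normal subgroup $N$ of index $\ell$ and of order prime to $\ell$, respectively $1$, $\Z/3$ and~$\Dtwo$. Let $\varphi$ have kernel $N$ and send $r(\eps_1)$ to~$t$. Then (i) holds. So does (ii), by the Lyndon/Hochschild/Serre spectral sequence, because $|N|$ is invertible in~$\Lambda$.

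\item \emph{$(\Gamma_x,\ell)$ is $(\Dtwo,2)$.} There are three perpendicular axes, each reversed by the half-turns about the other two. So $n=3$, and the $r(\eps_i)$ are the three involutions. Every permutation of the involutions of $\Dtwo$ extends to an automorphism, so $r(\eps_i)\mapsto g_i$ defines an isomorphism $\varphi$. \qedhere
\end{itemize}
\end{proof}

\section{Equivariant homology}\label{equivariant}

Let $W$ be a contractible free $\Gamma$--CW complex. For a $\Gamma$--space $X$, put $X_\Gamma:=\Gamma\backslash(W\times X)$. Since $\Hy$ is contractible, $\Hy_\Gamma$ is a $K(\Gamma,1)$.

\begin{lemma}\label{restriction}
For $q>2$, the inclusion $Y\subset\Hy$ induces an isomorphism $\Homol_q(Y_\Gamma;\Lambda)\cong\Homol_q(\Gamma;\Lambda)$.
\end{lemma}

\begin{proof}
A simplex not contained in $Y$ has a stabiliser of order prime to $\ell$, which has no $\Lambda$--homology in positive degrees. So the equivariant spectral sequence \cite[VII.5, VII.7]{Brown} of the pair $(\Hy,Y)$ consists of its bottom row, and
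$$\Homol_q(\Hy_\Gamma,Y_\Gamma;\Lambda)\cong\Homol_q(\Gamma\backslash\Hy,\Sigma;\Lambda).$$
For $q>2$, the right-hand side equals $\Homol_q(\Gamma\backslash\Hy;\Lambda)$, because $\Sigma$ is a graph. This group is zero, because a connected non-compact $3$--manifold has no homology above degree~$2$ \cite[proposition~3.29]{Hatcher}. The long exact sequence of the pair gives the claim.
\end{proof}

\section{A model built from the torsion subcomplex}\label{proofs}

\begin{df}\label{model}
Let $\Sigma$ be a graph all of whose valences occur in table~\eqref{table}. For each vertex $v$, of valence $n$, take a complex $K_v$ of type $K(G_n,1)$, number the oriented edges leaving $v$ as $e_1,\dots,e_n$, and put $g(e_i):=g_i$. Let $L$ be a complex of type $K(\Z/\ell,1)$. Choose one orientation for each edge. For each edge $e$, running from $v$ to $w$, attach a cylinder $L\times[0,1]$ to the disjoint union of the vertex complexes, by cellular maps
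$$L\times\{0\}\to K_v \ \text{ inducing } t\mapsto g(e),\qquad L\times\{1\}\to K_w \ \text{ inducing } t\mapsto g(\bar e)^{-1}.$$
We call the resulting space $B(\Sigma)$.
\end{df}

The choices in this definition do not involve $\Gamma$, and the following proof is valid for all of them.

\begin{proof}[Proof of theorem \textup{\ref{comparison}}]
By lemma~\ref{local}, the space $B(\Sigma)$ is defined. By lemma~\ref{restriction}, it suffices to construct a map $f\colon Y_\Gamma\to B(\Sigma)$ which is an isomorphism on $\Lambda$--homology.

Consider the projection $Y_\Gamma\to\Sigma$. For each vertex $v$ of $\Sigma$, choose a lift $x_v\in Y$. The fibre over $v$ is $F_v:=\Gamma_{x_v}\backslash W$, a $K(\Gamma_{x_v},1)$. Let $f_v\colon F_v\to K_v$ induce the homomorphism $\varphi$ which lemma~\ref{local} provides for the chosen numbering.

The space $Y_\Gamma$ is obtained from $\coprod F_v$ by attaching one cylinder for each edge. Namely, let $e$ run from $v$ to $w$, and choose a lift $\eps$ running from $x_v$ to $\gamma^{-1}x_w$, with $\gamma\in\Gamma$. The cylinder is $F_e\times[0,1]$, where $F_e:=\Gamma_\eps\backslash W$. Its attaching maps $F_e\to F_v$ and $F_e\to F_w$ come from the identity of $W$ and from the action of $\gamma$ on~$W$. On fundamental groups, up to conjugacy, they send the generator $r(\eps)$ to
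$$r(\eps)\in\Gamma_{x_v}\qquad\text{and}\qquad \gamma\,r(\eps)\,\gamma^{-1}=r(\gamma\bar\eps)^{-1}\in\Gamma_{x_w},$$
where we have used~\eqref{meridian}. Here $\eps$ is a lift of $e$ leaving $x_v$, and $\gamma\bar\eps$ is a lift of $\bar e$ leaving~$x_w$. By lemma~\ref{local}(i), the maps $f_v$ and $f_w$ take these two elements to conjugates of $g(e)$ and $g(\bar e)^{-1}$. So if $f_e\colon F_e\to L$ is a homotopy equivalence sending $r(\eps)$ to $t$, both squares of
$$\xymatrix{
F_v\ar[d]_{f_v} & F_e\ar[l]\ar[r]\ar[d]^{f_e} & F_w\ar[d]^{f_w}\\
K_v & L\ar[l]\ar[r] & K_w
}$$
commute on fundamental groups up to conjugacy. Two maps from a connected complex to a $K(G,1)$ which induce conjugate homomorphisms are freely homotopic (\cite[proposition~1B.9]{Hatcher}, after moving the base point along a loop). Hence both squares commute up to homotopy.

Define $f$ to be $f_v$ on each $F_v$. On $F_e\times[0,1]$, let it be $(z,s)\mapsto(f_e(z),3s-1)\in L\times[0,1]$ on the middle third, and use the two homotopies on the outer thirds. We obtain a map of pairs
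$$f\colon\Bigl(Y_\Gamma,\coprod F_v\Bigr)\longrightarrow\Bigl(B(\Sigma),\coprod K_v\Bigr).$$
On the $\Lambda$--homology of the subspaces, it is an isomorphism by lemma~\ref{local}(ii). On relative homology in degree $q$, excision identifies it with the direct sum of the isomorphisms $(f_e)_*\colon\Homol_{q-1}(F_e;\Lambda)\to\Homol_{q-1}(L;\Lambda)$. The five lemma completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \textup{\ref{main}}]
Let $h\colon\Sigma\to\Sigma'$ be a homeomorphism between the two $\ell$--torsion subcomplexes. Their vertex sets $V$ and $V'$ are closed and discrete, so each edge contains only finitely many points of $h^{-1}(V')$, respectively of $h(V)$. After subdividing at these points, $h$ is an isomorphism of graphs. Transporting the choices of definition~\ref{model} along $h$, we get $B(\Sigma)=B(\Sigma')$. For $q>2$, theorem~\ref{comparison} now gives
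$$\Homol_q(\Gamma;\Z)\otimes\Z_{(\ell)}\;\cong\;\Homol_q(B(\Sigma);\Z_{(\ell)})\;\cong\;\Homol_q(\Gamma';\Z)\otimes\Z_{(\ell)}.$$
The $\ell$--primary part of an abelian group $A$ is the torsion subgroup of $A\otimes\Z_{(\ell)}$, so the theorem follows.
\end{proof}

The same proof applies to any two groups as in theorem~\ref{comparison}, for instance to arbitrary subgroups of Bianchi groups.

\begin{rem}
For $\ell=3$, it would not be enough to record the isomorphism types of the stabilisers. A circle of groups $\Z/3$ can have fundamental group $\Z/3\times\Z$ or the non-trivial semidirect product $\Z/3\rtimes\Z$, and $\Homol_5(-;\Z)$ is $\Z/3$ for the first and zero for the second. The generators $r(\eps)$, which come from the orientation of $\Hy$, are what excludes the second.
\end{rem}

\section{Computations of the homological torsion}\label{computations}

Once the homology of $\Afour$, $\Dtwo$ and $\Sthree$ is admitted, $B(\Sigma)$ also yields the formulae of~\cite{RahmAccessing}, which we state in terms of the graph.

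\begin{corollary}
Suppose that $\Sigma$ is compact, with $c$ components homeomorphic to a circle, $a$ vertices of valence $1$ and $d$ vertices of valence $3$. Then for $q>2$,
$$\dim\Homol_q(\Gamma;\F_\ell)=
\begin{cases}
2c+a\left(\dim\Homol_q(\Afour;\F_2)-\frac12\right)+d\left(q-\frac12\right), & \ell=2,\\[2pt]
2c+\frac a2\,(1+s_q-s_{q-1}), & \ell=3,
\end{cases}$$
where $s_q=\dim\Homol_q(\Sthree;\F_3)$ is $1$ for $q\equiv0,3 \bmod 4$, and $0$ otherwise.
\end{corollary}

\begin{proof}
All coefficients are $\F_\ell$. Orient the edges coherently through the vertices of valence~$2$, and number the outgoing edge first. At such a vertex, we can take $K_v=L$ and both attaching maps to be the identity. So a circle contributes $S^1\times L$, whose homology in degree $q$ has dimension~$2$. On the other components, we forget the vertices of valence~$2$ and use the Mayer/Vietoris sequence, with maps
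$$\partial_q\colon\bigoplus_e\Homol_q(L)\to\bigoplus_v\Homol_q(K_v).$$

For $\ell=3$, these components are $a/2$ intervals. By transfer, $\Homol_q(\Z/3)\to\Homol_q(\Sthree)$ is onto. So on each interval, the cokernel of $\partial_q$ has dimension $s_q$, and the kernel of $\partial_{q-1}$ has dimension $1-s_{q-1}$.

For $\ell=2$, there are $(a+3d)/2$ edges, and $\dim\Homol_q(\Dtwo)=q+1$. So it suffices to show that $\partial_q$ is injective for $q\geq2$. By duality, this holds if the restriction $\Homol^q(G_n)\to\bigoplus_i\Homol^q(\langle g_i\rangle)$ is onto for $n=1,3$. For $n=3$, it evaluates the forms of degree $q$ in $\Homol^*(\Dtwo)=\F_2[x,y]$ at the three non-zero vectors, and it maps $x^q$, $y^q$, $x^{q-1}y$ to a basis. For $n=1$, the sum of the three $\Afour/\Dtwo$--translates of $x^{q-1}y$ is invariant, so it comes from $\Homol^q(\Afour)$. It takes the value~$1$ at each non-zero vector.
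\end{proof}

For example, for $\ell=2$, a single interval gives the dimensions $3,1,3,5$ in degrees $3,4,5,6$. These are the values found in \cite{Rahm} for $m=19$, $43$, $67$ and~$163$.

\begin{thebibliography}{99}

\bibitem{BerkoveRahm}
E.~Berkove and A.~D. Rahm, \emph{The mod 2 cohomology rings of $\mathrm{SL}_2$ of the imaginary quadratic integers}, with an appendix by A.~Page, J. Pure Appl. Algebra \textbf{220} (2016), 944--975. arXiv:1507.06144.

\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{EGM}
J.~Elstrodt, F.~Grunewald and J.~Mennicke, \emph{Groups acting on hyperbolic space}, Springer, 1998.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Illman}
S.~Illman, \emph{Existence and uniqueness of equivariant triangulations of smooth proper $G$-manifolds with some applications to equivariant Whitehead torsion}, J. Reine Angew. Math. \textbf{524} (2000), 129--183.

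\bibitem{RahmNote}
A.~D. Rahm, \emph{Homology and $K$-theory of the Bianchi groups}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 615--619.

\bibitem{Rahm}
A.~D. Rahm, \emph{The homological torsion of $\mathrm{PSL}_2$ of the imaginary quadratic integers}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1603--1635. arXiv:1108.4608.

\bibitem{RahmAccessing}
A.~D. Rahm, \emph{Accessing the cohomology of discrete groups above their virtual cohomological dimension}, J. Algebra \textbf{404} (2014), 152--175. arXiv:1112.4262.

\bibitem{RahmSurvey}
A.~D. Rahm, \emph{An introduction to torsion subcomplex reduction}, arXiv:2101.06947.

\bibitem{SV}
J.~Schwermer and K.~Vogtmann, \emph{The integral homology of $\mathrm{SL}_2$ and $\mathrm{PSL}_2$ of Euclidean imaginary quadratic integers}, Comment. Math. Helv. \textbf{58} (1983), 573--598.

\bibitem{ScottWall}
P.~Scott and C.~T.~C. Wall, \emph{Topological methods in group theory}, in: Homological group theory, London Math. Soc. Lecture Note Series 36, Cambridge University Press, 1979, 137--203.

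\end{thebibliography}

\end{document}
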